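\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sgn}{\operatorname{Sgn}}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[1D wave equation with dry and viscous friction]
{$L^\infty$ stability of the 1D wave equation with dry and viscous friction:
infinite stopping time and optimal decay rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a string of unit length with fixed ends, subject to Coulomb friction
and to a viscous damping with coefficient $\beta>0$. The question is whether it
must stop in finite time when it is underdamped, that is, when $\beta<2\pi$.

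We first show that it need not. For every $\beta>0$, however small, there is a
strong solution whose velocity is positive on a fixed interval at all times.

We then determine the rate that replaces finite time stabilization. If
$0<\beta<2\pi$, every solution with bounded initial slope and velocity converges
to an equilibrium, in the $L^\infty$ framework, at least as fast as
$e^{-ct\log t}$. This is optimal up to the value of $c$, and it fails for
$\beta\geq2\pi$.

Our starting point is the monotonicity of convex functionals of the Riemann
invariants, used in \cite{H09,CKMM}. We apply it to functionals that depend on
time and space, and we add an oscillation argument and a backward construction
along characteristics.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the long time behaviour of a string that slides on a rough
surface in a viscous medium:
\begin{equation}\label{eq-wave}
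\begin{cases}
z_{tt}-z_{xx}+\beta z_t+\Sgn(z_t)\ni0 &\text{for }(t,x)\in\R_+\times(0,1),\\
z(t,0)=z(t,1)=0 &\text{for }t\in\R_+,\\
z(0,x)=z_0(x),\quad z_t(0,x)=z_1(x) &\text{for }x\in(0,1).
\end{cases}
\end{equation}
Here $\beta>0$, $\Sgn(s)=\{s/|s|\}$ for $s\neq0$, and $\Sgn(0)=[-1,1]$. The
length of the string and the friction threshold have been normalized by scaling.
For $p\in[1,\infty]$ we set
$$X_p:=W^{1,p}_0(0,1)\times L^p(0,1),\qquad
Y_p:=\bigl(W^{2,p}(0,1)\cap W^{1,p}_0(0,1)\bigr)\times W^{1,p}_0(0,1),$$
where the index $0$ means that the functions vanish at both ends.

Every solution converges to an equilibrium. The classical question about dry
friction is whether the equilibrium is reached in finite time. For the
oscillator $x''+\beta x'+\pi^2x+\Sgn(x')\ni0$, all motions stop in finite time
if and only if $\beta<2\pi$. For the string, the first mode can creep forever
when $\beta\geq2\pi$. When $\beta<2\pi$ every mode is underdamped, and one may
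expect the string to stop. Baji, Cabot and D\'iaz \cite{BCD} obtained sufficient
conditions for this. To our knowledge, the question was open for every
$\beta\in(0,2\pi)$.

We show that the answer is negative for all these values of $\beta$. The value
$2\pi$ is nevertheless a threshold: below it, the worst decay rate changes from
exponential to $e^{-ct\log t}$.

\section{Main results}

\subsection{Functional framework} \hfill

Throughout the paper $\beta>0$, $k:=\beta/2$,
$\partial_\pm:=\partial_t\pm\partial_x$, and $s^\pm:=\max(\pm s,0)$.

\begin{Definition}
Given $(z_0,z_1)\in X_2$, a solution of \eqref{eq-wave} is a function
$z\in C(\R_+;H^1_0)\cap C^1(\R_+;L^2)$ with these initial data such that
$$z_{tt}-z_{xx}+\beta z_t+\sigma=0$$
in the sense of distributions, for some measurable $\sigma$ with
$\sigma\in\Sgn(z_t)$ a.e. An equilibrium is a function
$\bar z\in W^{2,\infty}\cap H^1_0$ with $|\bar z''|\leq1$ a.e.
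\end{Definition}

Existence and uniqueness are classical. For data in $Y_2$ they follow from the
theory of maximal monotone operators \cite{Brezis,BCD}. For data in $X_2$ one
passes to the limit, using the contraction property and $|\sigma|\leq1$. Once
$\sigma$ is given, $z$ solves a linear equation with a bounded source, so the
usual energy and multiplier identities hold.

\begin{Proposition}\label{prop-exp}
Let $z$ be a solution of \eqref{eq-wave}. There is an equilibrium $z_\infty$
such that $y:=z-z_\infty$ and
$\E(t):=\frac12\int_0^1(y_x^2+y_t^2)\,dx$ satisfy
\begin{equation}\label{eq-exp}
\forall t\geq s\geq0,\qquad \E(t)\leq e^{1-(t-s)/C_0}\,\E(s),
\qquad C_0:=2+\beta+\frac2\beta .
\end{equation}
\end{Proposition}

This is only a tool, see Section \ref{sec-litt} for earlier results of this
kind. In the $L^\infty$ framework we measure the distance to the limit by
$$D(t):=\bigl\|\,|y_x(t)|+|y_t(t)|\,\bigr\|_{L^\infty(0,1)} .$$
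Note that $\E\leq D^2/2$.

\subsection{Stability results}

\subsubsection{The stopping time can be infinite for every $\beta>0$}

\begin{Theorem}\label{thm-never}
Let $\beta>0$ and $\eps>0$. Let $\bar z$ be an equilibrium with $\bar z''=1$ on
some interval $[x_*-2b,x_*+2b]\subset(0,1)$, $b>0$. There exists
$(z_0,z_1)\in Y_\infty$, with $\|(z_0-\bar z,z_1)\|_{Y_\infty}\leq\eps$, whose
solution belongs to $W^{2,\infty}(\R_+\times(0,1))$ and satisfies
\begin{equation}\label{eq-never}
z_t(t,x)>0\qquad\text{for all }t\geq0\text{ and }|x-x_*|\leq b/2 .
\end{equation}
Moreover, there is $C>0$ such that
\begin{equation}\label{eq-lower}
\forall t\geq0,\qquad \min\bigl(\E(t),D(t)\bigr)\geq C^{-1}e^{-Ct\log(2+t)} .
\end{equation}
\end{Theorem}

\subsubsection{The optimal decay rate when $\beta<2\pi$}

\begin{Theorem}\label{thm-rate}
Let $0<\beta<2\pi$. There is $c=c(\beta)>0$ with the following property. For
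every $R>0$ there is $C=C(\beta,R)$ such that, if $|z_0'|+|z_1|\leq R$ a.e.,
then
\begin{equation}\label{eq-upper}
\forall t\geq0,\qquad D(t)\leq C\,e^{-ct\log(2+t)} .
\end{equation}
\end{Theorem}

By \eqref{eq-lower}, the function $t\log t$ cannot be replaced in
\eqref{eq-upper} by one that grows faster. Neither assumption of Theorem
\ref{thm-rate} can be removed:

\begin{itemize}
\item If $\beta\geq2\pi$, let $\gamma:=k-\sqrt{k^2-\pi^2}$. The creeping motion
$$z(t,x)=\tfrac12x(x-1)-e^{-\gamma t}\sin\pi x$$
solves \eqref{eq-wave} with $\sigma=1$, and its decay is exactly exponential.
\item If $(z_0,z_1)\in X_2\setminus X_\infty$, then $D(t)=\infty$ for all $t$.
Indeed, the linear equation with the bounded source $\sigma$ can be solved
backward in time in $X_\infty$.
\end{itemize}

\subsection{Organization of the paper} \hfill

\begin{itemize}
\item Section \ref{sec-litt} discusses earlier work and open questions.
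\item Section \ref{sec-mono} contains the monotone functionals and the proof of
Proposition \ref{prop-exp}.
\item Section \ref{sec-never} contains the proof of Theorem \ref{thm-never}.
\item Section \ref{sec-rate} contains the proof of Theorem \ref{thm-rate}.
\end{itemize}

\section{Comparison with earlier results}\label{sec-litt}

\subsection{Dry friction} \hfill

The problem of finite time stabilization for \eqref{eq-wave} is attributed to
Brezis, who conjectured a positive answer at least in the absence of viscosity,
see the account in \cite{FLO}. In that case, which is not our subject, Haraux
\cite{H79} proved convergence to an equilibrium and Cabannes \cite{Cabannes}
showed that the string stops for particular initial shapes. A recent note of
Haraux \cite{H26} gives a regularity condition that is necessary for stopping.

Finite systems of oscillators were studied by D\'iaz and Millot \cite{DM}, by
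Adly, Attouch and Cabot \cite{AAC}, and by Cabot \cite{Cabot}. The motion stops
in finite time when the limit force lies in the interior of the friction set
\cite{AAC}. The boundary case is the delicate one \cite{Cabot}.

The closest work is that of Baji, Cabot and D\'iaz \cite{BCD}, on bounded
domains of any dimension. They prove, in two situations, that a solution either
converges in finite time or converges exponentially, and they give conditions
that ensure finite time stabilization. We claim no novelty for convergence to
an equilibrium or for overdamped creeping. Proposition \ref{prop-exp} is in the
spirit of \cite{BCD,Cabot}, and we prove it because we need its uniform form.
For the underdamped string, Theorem \ref{thm-never} shows that finite time
stabilization can fail, and Theorem \ref{thm-rate} replaces the exponential
bound by the optimal one, with no assumption on the limit or on the sign of the
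velocity.

\subsection{The $L^p$ framework} \hfill

Haraux \cite{H09} used convex functions of the Riemann invariants to obtain
$L^p$ estimates for damped strings. This approach was developed in
\cite{CMP,KMJC}, and then by Chitour, Kafnemer, Martinez and Mebkhout
\cite{CKMM}, who combined it with multipliers and integral inequalities to get
decay rates for nonlinear localized damping. The damping in \cite{CKMM} is
continuous, so that zero is the only equilibrium. See also \cite{CN} for linear
damping and \cite{CMM} for set-valued damping at the boundary.

Our Proposition \ref{prop-barrier} is the computation of
\cite[Proposition 4.1]{CKMM} for the convex function
$s\mapsto(s-\Phi(t,x))^+$. The new point is the choice of $\Phi$, which is built
from the solution itself (Lemma \ref{lem-smooth}). In Lemma \ref{lem-alt} we test
the equation against a first eigenfunction over half a period. This is a
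standard device of oscillation theory, see \cite{CH} for that subject.

\subsection{Open questions} \hfill

\begin{itemize}
\item What is the best constant $c$ in \eqref{eq-upper}? Our upper and lower
bounds do not give the same constant.
\item The solutions of Theorem \ref{thm-never} are carefully tuned. When
$\beta<2\pi$, does the string stop for generic data in $Y_\infty$, or for all
analytic data?
\item What is the decay rate when the dry friction acts only on a subinterval?
\end{itemize}

\section{Monotone functionals}\label{sec-mono}

\subsection{Riemann invariants} \hfill

Let $\rho:=z_x+z_t$ and $\xi:=z_x-z_t$. Then \eqref{eq-wave} becomes
\begin{equation}\label{eq-inv}
\partial_-\rho=-G,\qquad \partial_+\xi=G,\qquad
G:=\sigma+k(\rho-\xi),\qquad \sigma\in\Sgn(\rho-\xi),
\end{equation}
with $\rho=\xi$ at $x=0$ and $x=1$. We call the lines $t+x=\text{const}$
\emph{$\rho$-lines}, and the lines $t-x=\text{const}$ \emph{$\xi$-lines}.

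Extend $z$ and $\sigma$ as odd $2$-periodic functions of $x$. Then
$\xi(t,x)=\rho(t,-x)$. By d'Alembert's formula, $\rho$ is absolutely continuous
along almost every $\rho$-line, with derivative $-G$, and similarly for $\xi$.

We write $w:=z_\infty'$ and $h:=z_\infty''$, so that $|h|\leq1$ and
$$D(t)=\max\bigl(\|\rho(t)-w\|_{L^\infty},\|\xi(t)-w\|_{L^\infty}\bigr).$$

\subsection{A convex functional with a moving threshold}

\begin{Proposition}\label{prop-barrier}
Let $\Phi$ be Lipschitz on $[s,T]\times[0,1]$. Assume that
\begin{equation}\label{eq-barrier}
\Phi_t\geq|\Phi_x|-1\ \text{ a.e.},\qquad
\Phi_t\geq0\ \text{ a.e. on }\{\min(\rho,\xi)>\Phi\}.
\end{equation}
Then $\Psi(t):=\int_0^1\bigl((\rho-\Phi)^++(\xi-\Phi)^+\bigr)\,dx$ is
nonincreasing on $[s,T]$. In particular, the inequality
$\max(\rho,\xi)\leq\Phi$ persists if it holds at time $s$.
\end{Proposition}

Since $-z$ is also a solution, there is a symmetric statement for lower bounds.
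Taking $\Phi$ independent of $t$ gives the following.

\begin{Corollary}\label{cor-max}
Let $\underline w,\overline w$ be $1$-Lipschitz functions on $[0,1]$. If
$\underline w\leq\rho,\xi\leq\overline w$ a.e. at some time, the same holds at
all later times. In particular, $D$ is nonincreasing.
\end{Corollary}

\noindent{\it Proof of Proposition \ref{prop-barrier}.}
Extend $\Phi$ as an even $2$-periodic function of $x$. By periodicity,
$\Psi(t)=\int_{-1}^1(\rho-\Phi)^+(t,r-t)\,dr$. We differentiate along the
$\rho$-lines and fold $(-1,0)$ onto $(0,1)$. For a.e.\ $t$ this gives
$$\Psi'(t)=-\int_0^1\Bigl(\mathbf 1_{\rho>\Phi}\,(\partial_-\Phi+G)
+\mathbf 1_{\xi>\Phi}\,(\partial_+\Phi-G)\Bigr)\,dx .$$
Where $\rho>\Phi$ and $\xi>\Phi$, the integrand is $2\Phi_t\geq0$. Where
$\rho>\Phi\geq\xi$, we have $G\geq1$, so the integrand is at least
$\Phi_t-|\Phi_x|+1\geq0$. Where $\xi>\Phi\geq\rho$, we have $G\leq-1$ and the
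same bound holds. \qed

\subsection{Proof of Proposition \ref{prop-exp}} \hfill

The energy identity shows that $z$ is bounded in $H^1_0$ and that $z_t$ is
integrable on $\R_+\times(0,1)$. So $z(t)$ converges in $L^1$ to some
$z_\infty\in H^1_0$. Testing the equation against $\chi(t-s)\varphi(x)$, with
$\chi,\varphi$ smooth and compactly supported, and letting $s\to\infty$, we get
$|z_\infty''|\leq1$. The function $y$ solves
\begin{equation}\label{eq-y}
y_{tt}-y_{xx}+\beta y_t=h-\sigma .
\end{equation}
Hence $\E$ is nonincreasing, and
\begin{equation}\label{eq-diss}
\int_t^\infty\!\!\int_0^1\bigl(\beta y_t^2+(1-h)y_t^++(1+h)y_t^-\bigr)
\leq\E(t).
\end{equation}
Since $y(t)=-\int_t^\infty y_t$, we have $y^\mp(t)\leq\int_t^\infty y_t^\pm$.
Therefore
\begin{equation}\label{eq-cone}
\int_0^1(|y|+hy)(t)\,dx
=\int_0^1\bigl((1-h)y^-+(1+h)y^+\bigr)(t)\,dx\leq\E(t).
\end{equation}
Now multiply \eqref{eq-y} by $y$. Since $(h-\sigma)y\leq|y|+hy$, we obtain
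$$\frac d{dt}\int_0^1(yy_t+ky^2)\,dx+2\E-2\int_0^1y_t^2\,dx\leq\E .$$
With \eqref{eq-diss} and Poincar\'e's inequality, this yields
$\int_s^\infty\E\leq C_0\E(s)$ for all $s\geq0$. For a nonnegative nonincreasing
function, this integral inequality implies \eqref{eq-exp}, see
\cite[Theorem 8.1]{Komornik}. \qed

\section{Proof of Theorem \ref{thm-never}}\label{sec-never}

We prescribe the region where the string moves, which makes the problem linear,
and we solve it backward in time. The solution consists of thin pulses that
travel alternately to the left and to the right. Each pulse is absorbed at one
end of the moving region. Because of the viscosity it leaves a weak tail, and
this tail carries all the later pulses.

\subsection{The moving region and the key lemma} \hfill

We translate $x$ so that $x_*=0$, and we set $I:=[-2b,2b]$ and $t_n:=nb$. For
$n\geq1$, let
$$s_n:=(-1)^n,\quad b_n:=b+\frac b{2n},\quad
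\delta_n:=b_n-b_{n+2}=\frac b{n(n+2)},\quad
\gamma_n(t):=b_n-\frac{t_n-t}4 .$$
The moving region is the union $\M$ of the trapezoids
$$\mathcal T_n:=\{t_{n-1}\leq t<t_n,\ s_nx<\gamma_n(t),\
s_{n+1}x<\gamma_{n+1}(t)\},\qquad n\geq1 .$$
It contains $\R_+\times[-b/2,b/2]$. Its boundary in $\{t>0\}$ is made of the
fronts
$$F_n:=\{\max(t_{n-2},0)\leq t\leq t_n,\ s_nx=\gamma_n(t)\}$$
and of the horizontal segments
$$S_n:=\{t=t_n,\ b_{n+2}\leq s_nx\leq b_n\},\qquad
\Sigma_n:=\{t=t_{n-2},\ b_n-\tfrac b2\leq s_nx\leq b_n\},$$
the latter for $n\geq3$. Thus one end of the moving interval advances along
$F_n$ at speed $1/4$, and at time $t_n$ it retreats across
$S_n\cup\Sigma_{n+2}$. The points of $\Sigma_{n+2}$ are set in motion again by
$F_{n+2}$. The other points of $S_n$ stay at rest forever.

We consider the following linear problem, for Lipschitz functions $u,v$ on
$\R_+\times I$:
\begin{equation}\label{eq-lin}
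\begin{cases}
\partial_-u=-k(u-v),\quad \partial_+v=k(u-v) &\text{in }\M,\\
u=v,\quad u_t=0 &\text{outside }\M .
\end{cases}
\end{equation}

\begin{Lemma}\label{lem-key}
Problem \eqref{eq-lin} has a solution in $W^{1,\infty}(\R_+\times I)$ that is
constant on each of the two strips $\{\pm x\geq3b/2\}$ and satisfies:
\begin{itemize}
\item[(i)] $u>v$ in $\M$;
\item[(ii)] $u_x\leq0$ a.e. outside $\M$;
\item[(iii)] $\max_x(u-v)(t_{n-1},x)\geq e^{-Cn\log(n+1)}$ for some $C>0$ and
all $n\geq1$.
\end{itemize}
\end{Lemma}

\subsection{Proof of Theorem \ref{thm-never} assuming Lemma \ref{lem-key}} \hfill

Extend $u$ and $v$ continuously by constants to the whole string. By
\eqref{eq-lin} we have $(u+v)_t=(u-v)_x$. So $\bar c:=\frac12\int(u+v)\,dx$ does
not depend on $t$. For small $\theta>0$, set
$$\rho:=\bar z'+\theta(u-\bar c),\qquad \xi:=\bar z'+\theta(v-\bar c).$$
In $\M$ we have $\bar z''=1$ and $\rho>\xi$, so \eqref{eq-inv} holds with
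$\sigma=1$. Outside $\M$ we have $\rho=\xi$, and \eqref{eq-inv} holds with
$\sigma=\bar z''+\theta u_x$. This belongs to $[-1,1]$ for small $\theta$,
because $u_x$ is bounded, nonpositive, and zero outside $I$.

Let $z(t,\cdot)$ be the primitive of $\frac12(\rho+\xi)$ that vanishes at the
left end of the string. It vanishes at the right end by the choice of $\bar c$,
and $z_t=\frac12(\rho-\xi)$. So $z$ is a solution of \eqref{eq-wave} in
$W^{2,\infty}$. It satisfies \eqref{eq-never}, and its initial data are
$O(\theta)$-close to $(\bar z,0)$ in $Y_\infty$.

Finally, $D\geq\max_x|z_t|$ and $D$ is nonincreasing, so (iii) gives
\eqref{eq-lower} for $D$. The functions $\rho-w$ and $\xi-w$ are bounded and
Lipschitz in $x$, uniformly in $t$. Hence $\E\geq cD^3$ for some $c>0$, which
gives \eqref{eq-lower} for $\E$. \qed

\subsection{Proof of Lemma \ref{lem-key}}

\subsubsection{Elementary solutions} \hfill

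Let $w_n$ be the continuous function on $I$ such that $w_n=0$ for
$s_nx\leq b_{n+2}$, $w_n'=-1$ for $b_{n+2}<s_nx<b_n$, and $w_n'=0$ for
$s_nx>b_n$. Define
$$K_n:=\{(t,x):\ s_nx>b_{n+2}-(t_n-t)^+\}.$$

\begin{Lemma}\label{lem-elem}
For each $n\geq1$, \eqref{eq-lin} has a Lipschitz, piecewise $C^1$ solution
$U_n$ equal to $(w_n,w_n)$ for $t\geq t_n$. It vanishes outside $K_n$, and there
is $C_1=C_1(k,b)\geq1$ such that
\begin{equation}\label{eq-elem}
\|U_n\|_{W^{1,\infty}([t_j,\infty)\times I)}\leq C_1^{\,n-j+1}
\qquad(0\leq j\leq n).
\end{equation}
\end{Lemma}

\noindent{\it Proof.}
For $t\geq t_n$ the function $w_n$ vanishes on $\M$, so $(w_n,w_n)$ solves
\eqref{eq-lin}. Suppose that the solution is known at time $t_j$, with $u=v$
outside the top side of $\mathcal T_j$. We solve the system backward in
$\mathcal T_j$, with the condition $u=v$ on the two lateral sides.

To do so, follow a characteristic forward from a point of $\mathcal T_j$, and
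reflect it if it meets a lateral side. The height of $\mathcal T_j$ is $b$ and
its width is larger than $b$, so the top is reached after at most one
reflection. The reflection point and the end point are piecewise affine
functions of the starting point, with slopes bounded independently of $j$.
Integration along these broken lines gives a Volterra system. Picard iteration
yields a Lipschitz, piecewise $C^1$ solution, whose $W^{1,\infty}$ norm is at
most a fixed multiple of that of the data.

At a point outside $\mathcal T_j$ with $t_{j-1}\leq t\leq t_j$, we let $u=v$ be
the value at the first later point with the same abscissa that lies on a lateral
side or on $\{t=t_j\}$. The sides have speed $1/4$, so this at most multiplies
the Lipschitz bound by a fixed constant. The bottom side of $\mathcal T_j$ is
contained in the top side of $\mathcal T_{j-1}$, so we can iterate. This proves
\eqref{eq-elem}. The value at a point depends only on data in its forward light
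cone, which shows that $U_n=0$ outside $K_n$. \qed

\medskip
We set
$$A_1:=1,\qquad A_{n+1}:=c_0\,\delta_n^2A_n,\qquad
U^N:=\sum_{n\leq N}A_nU_n,$$
where $c_0>0$ is a small constant depending only on $k$ and $b$. We require
first that $A_{n+1}\leq A_n/(2C_1)$. Then $U^N$ converges in $W^{1,\infty}$ to a
solution of \eqref{eq-lin}, which is constant on each of the strips
$\{\pm x\geq3b/2\}$. We prove (i)--(iii) for $U^N$, with lower bounds that do not
depend on $N$.

\subsubsection{Decomposition in subdomains} \hfill

The sets
$$R_n:=(\M\cap K_n)\setminus\bigcup_{m<n}K_m,\qquad n\geq1,$$
form a partition of $\M$. The system in \eqref{eq-lin} and the conditions (i),
(ii) are invariant under $(u,v)(t,x)\mapsto(-v,-u)(t,-x)$. So, when we study
$R_n$, we may assume that $s_n=-1$. We then define the depth
$$\zeta:=t_n-b_{n+2}-(t+x),$$
so that $K_n\cap\{t\leq t_n\}=\{t\leq t_n,\ \zeta>0\}$. The depth is constant on
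$\rho$-lines and decreases at rate $2$ on $\xi$-lines. We have
$0\leq\zeta\leq\delta_n$ on $S_n$, and $\zeta\geq\delta_n$ on $F_n\cup\Sigma_n$,
with equality only at the top of $F_n$.

\begin{Lemma}\label{lem-geom}
We have $R_n\subset\{t_{n-3}\leq t<t_n\}$, and $F_n$ does not meet $K_m$ for
$m<n$. When followed forward in time, a $\rho$-line can leave $R_n$ only through
$S_n$, $F_n$ or $\Sigma_n$. A $\xi$-line can leave it only through $S_n$,
$\Sigma_n$ or $\{\zeta=0\}$.
\end{Lemma}

\noindent{\it Proof.}
If $0\leq t<t_{n-3}$, then $K_{n-1}$ contains the points with $x\geq b_{n+1}-2b$
and $K_{n-2}$ contains those with $x\leq b-b_n$. This covers all $x$, since
$b_n+b_{n+1}<3b$. On $F_n$ we have $t\geq t_{n-2}$ and $-b_n\leq x<0$, which
excludes every $K_m$ with $m<n$.

A forward characteristic cannot enter $K_m$ while it stays in $\M$, because
$\M\cap K_m\subset\{t<t_m\}$ and $s_mx-t$ is nonincreasing along it. It remains
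to inspect the other pieces of $\partial\M$ at times in $(t_{n-3},t_n]$.
The pieces $F_{n-2}$, $S_{n-2}\setminus\Sigma_n$ and $F_{n-1}$ can be reached
only from $K_{n-2}$ or $K_{n-1}$. The pieces $S_{n-1}$, $\Sigma_{n+1}$ and
$F_{n+1}$ lie in $\{t\geq t_{n-1},\ x\geq b/2\}$, whereas $x<0$ on
$K_n\cap\{t\geq t_{n-1}\}$. On $\Sigma_{n+2}$ we have $\zeta\leq0$. Finally,
$\xi$-lines move away from $F_n$. \qed

\subsubsection{A positivity principle} \hfill

With a solution $(u,v)$ of \eqref{eq-lin} we associate
$$V:=e^{k(t-t_n)}(u-v),\qquad f:=e^{k(t-t_n)}\bigl(k(u-v)-2v_x\bigr).$$
A direct computation gives
\begin{equation}\label{eq-Vf}
\partial_-V=-f,\qquad \partial_+f=-k^2V\qquad\text{in }\M .
\end{equation}
In particular $f$ is continuous along almost every $\xi$-line, and statements
about $f$ are understood on such lines. We use the following fact for bounded
subregions $\mathcal D$ of $\M$.

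\smallskip
\noindent(P) \emph{If $V\geq0$ where the forward $\rho$-lines leave $\mathcal D$,
and $f\geq0$ where the forward $\xi$-lines leave $\mathcal D$, then $V\geq0$ and
$f\geq0$ in $\mathcal D$.}
\smallskip

Indeed, let $\nu(t)$ be the essential supremum of $\max(V^-,f^-)$ on the part of
$\mathcal D$ later than $t$. Integrating \eqref{eq-Vf} gives
$\nu(t)\leq\max(1,k^2)\int_t^\infty\nu$, so $\nu=0$ by Gronwall's lemma.

On $\partial\M\cap\{t>0\}$ we have $V=0$. To the left of $F_n$ we have
$u=v=\omega(x)$ for some function $\omega$. Differentiate the identity
$v=\omega$ along $F_n$, where $v_t=-v_x$ from inside. We obtain
\begin{equation}\label{eq-front}
\omega'=5v_x=-\tfrac52\,e^{-k(t-t_n)}f\quad\text{on }F_n,
\qquad f=-2e^{-2kb}\,\omega'\quad\text{on }\Sigma_n .
\end{equation}

\subsubsection{The descending induction} \hfill

We claim that, for every $n$, the solution $U^N$ satisfies $u\geq v$ in $R_n$
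and $\omega'\leq0$ along $F_n$. This is clear for $n>N$, where $U^N=0$. Let
$n\leq N$, and assume the claim for all larger indices. In $R_n$ we have
$$U^N=A_nU_n+\widetilde U,\qquad \widetilde U:=\sum_{n<m\leq N}A_mU_m .$$
Let $(V,f)$, $(V_n,f_n)$ and $(\widetilde V,\widetilde f)$ be associated with
$U^N$, $U_n$ and $\widetilde U$. By \eqref{eq-elem} and Lemma \ref{lem-geom},
there is $C_2=C_2(k,b)$ such that
\begin{equation}\label{eq-small}
|\widetilde f|+|\partial_+\widetilde V|\leq C_2A_{n+1}\qquad\text{in }R_n .
\end{equation}

\noindent\underline{The pulse: $0<\zeta\leq\delta_n$.}
In this layer of $R_n$ the $\rho$-lines end on $S_n$, and the $\xi$-lines end on
$S_n$ or on $\{\zeta=0\}$. Let $\Delta$ be the triangle formed by the points
whose $\xi$-line ends on $S_n$.

We have $V_n=0$ and $f_n=2$ on $S_n$, and $f_n=0$ on $\{\zeta=0\}$. By (P),
$V_n\geq0$ and $f_n\geq0$ in the layer, and then $f_n\geq2$ in $\Delta$. The
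$\rho$-line of depth $\zeta$ spends a time $\zeta/2$ in $\Delta$. So, outside
$\Delta$, \eqref{eq-Vf} gives
\begin{equation}\label{eq-tail}
V_n\geq\zeta,\qquad
f_n\geq k^2\int_0^\zeta r\,\frac{dr}2=\frac{k^2\zeta^2}4 .
\end{equation}
The second inequality describes the tail. It is the place where $\beta>0$ is
essential.

The function $\widetilde U$ is constant on $S_n$. Applying (P) to
$\pm\widetilde U$, we get $\widetilde V=\widetilde f=0$ in $\Delta$. Hence
$$f\geq2A_n,\qquad V\geq2A_n(t_n-t)\qquad\text{in }\Delta .$$
From a point of the layer outside $\Delta$, the $\xi$-line reaches $\{\zeta=0\}$
after a time $\zeta/2$. The end point lies in some $R_m$ with $m>n$, so
$\widetilde V=V\geq0$ there by the induction hypothesis. By \eqref{eq-small},
$\widetilde V\geq-C_2A_{n+1}\zeta/2$ at the starting point. We now fix $c_0$ so
small that also $C_2c_0\leq\min(b^{-2},k^2/8)$. Then \eqref{eq-tail} yields,
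outside $\Delta$,
\begin{equation}\label{eq-pulse}
V\geq\tfrac12A_n\zeta\quad\text{in the layer},\qquad
f\geq\tfrac18k^2\delta_n^2A_n\quad\text{on }\{\zeta=\delta_n\}.
\end{equation}
In particular $f\geq\kappa_n$ on $\{\zeta=\delta_n\}\cap R_n$, where
$\kappa_n:=A_n\min(2,k^2\delta_n^2/8)$.

\smallskip
\noindent\underline{The part $\zeta>\delta_n$, $t\geq t_{n-2}$.}
Here the $\rho$-lines end on $F_n$, where $V=0$, and the $\xi$-lines end on
$\{\zeta=\delta_n\}$. By (P) and \eqref{eq-Vf}, $V\geq0$ and $f\geq\kappa_n$ in
this part, up to $F_n$. By \eqref{eq-front}, $\omega'<0$ along $F_n$. If
$n\geq3$, it also follows that $f\geq5e^{-2kb}\kappa_n$ on $\Sigma_n$.

\smallskip
\noindent\underline{The part $\zeta>\delta_n$, $t<t_{n-2}$.}
Here the characteristics end on $\Sigma_n$, on $\{\zeta=\delta_n\}$, or in the
previous part. So (P) applies again. We get $V\geq0$ and
$f\geq\min(1,5e^{-2kb})\kappa_n$. This completes the induction.

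\subsubsection{Conclusion} \hfill

In the last two parts, integrating the lower bound for $f$ along $\rho$-lines
gives a positive lower bound for $V$ at each point. Like the bounds in the pulse,
it does not depend on $N$. Letting $N\to\infty$, we obtain (i).

Take a point outside $\overline\M$ and follow the vertical line through it
forward in time. Either it meets a front, and then $u_x=\omega'\leq0$, or it
never enters $\M$, and then $u_x=\sum A_nw_n'\leq0$. This gives (ii).

The point with $t=t_{n-1}$ and $\zeta=\delta_n$ lies in $R_n\setminus\Delta$.
There $u-v\geq A_n\delta_n/2$ by \eqref{eq-pulse}. Since
$A_n=\prod_{j<n}c_0\delta_j^2$ and $\delta_j\geq b/(3j^2)$, we obtain (iii).
\qed

\section{Proof of Theorem \ref{thm-rate}}\label{sec-rate}

\subsection{The two key estimates} \hfill

The first lemma bounds the $L^\infty$ distance to the limit by an $L^1$ norm of
the velocity. It holds for every $\beta>0$.

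\begin{Lemma}\label{lem-smooth}
Assume that $\rho(s,\cdot)$ and $\xi(s,\cdot)$ take their values in an interval
of length $\Omega$, and let $T:=2\Omega+2$. Then
\begin{equation}\label{eq-smooth}
D(s+T)\leq2\beta\int_s^{s+T}\!\!\int_0^1|z_t|\,dx\,dt .
\end{equation}
\end{Lemma}

The second lemma says that $y$ is much smaller than $D$, unless the limit
$z_\infty$ has some structure at the scale $D$. To measure this, we introduce the
nonnegative measures $\mu_\pm:=(1\mp h)\,dx$. For a Borel set $B\subset\R_+$, we
set
$$\Pi(B):=\sum_\pm\bigl|\{(x,x'):\ 0<x<x'<1,\ \mu_\pm([x,x'])\in B\}\bigr| .$$
This is a probability measure on $\R_+$ that does not depend on time.

\begin{Lemma}\label{lem-alt}
Let $0<\beta<2\pi$. There is $\eps_0=\eps_0(\beta)\in(0,1)$ such that the
following holds for $0<\eps\leq\eps_0$. If $0<D(s)\leq\eps^8$ and
$\|y(s)\|_{L^\infty}>\eps D(s)$, then
$$\Pi\bigl([\eps^4D(s),\eps^{-4}D(s)]\bigr)\geq\eps^{20}.$$
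\end{Lemma}

\subsection{Proof of Theorem \ref{thm-rate} assuming Lemmas \ref{lem-smooth}
and \ref{lem-alt}} \hfill

By Corollary \ref{cor-max}, we have $|\rho|,|\xi|,|w|\leq R$, so $D\leq2R$.
Lemma \ref{lem-smooth} with $\Omega=2R$ and \eqref{eq-exp} give a time $t_R$,
depending only on $\beta$ and $R$, such that $D(t_R)\leq1$. Since $w$ is
$1$-Lipschitz, from that time on we can use Lemma \ref{lem-smooth} with
$\Omega=3$ and $T=8$. This has two consequences for $s\geq t_R$.

First, for $\tau\geq8$,
$$D(s+\tau)\leq16\beta\sqrt{2\E(s+\tau-8)}
\leq16\beta\,e^{\frac12-\frac{\tau-8}{2C_0}}D(s).$$
So there is $\tau=\tau(\beta)\geq8$ such that $D(s+\tau)\leq D(s)/2$.

Second, \eqref{eq-diss} gives
$\int_s^\infty\!\int_0^1|y_t|\leq\E(s)-\int_0^1h\,y(s)\,dx$. Hence
\begin{equation}\label{eq-gain}
D(s+\tau)\leq D(s+8)\leq\beta D(s)^2+2\beta\|y(s)\|_{L^\infty}.
\end{equation}

Let $D_n:=D(t_R+n\tau)$, so that $D_0\leq1$ and $D_{n+1}\leq D_n/2$. Fix a large
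integer $N$ and set
$$\eps:=(2/N)^{1/21},\qquad \ell_\eps:=1+8\log_2(1/\eps).$$
We estimate $D_N$, which we may assume to be positive. Call an index $n<N$
\emph{bad} if $D_n>\eps^8$ or if
$\Pi([\eps^4D_n,\eps^{-4}D_n])\geq\eps^{20}$.

At most $\ell_\eps$ indices satisfy $D_n>\eps^8$. Each positive number belongs to
at most $\ell_\eps$ of the intervals $[\eps^4D_n,\eps^{-4}D_n]$, and $\Pi$ has
mass one. So, for $N\geq N_0(\beta)$, the number of bad indices is at most
$$\ell_\eps(1+\eps^{-20})\leq\eps^{-21}=N/2 .$$
If $n$ is not bad, Lemma \ref{lem-alt} and \eqref{eq-gain} give
$D_{n+1}\leq3\beta\eps D_n\leq\eps^{1/2}D_n$, after increasing $N_0$. Therefore
$$D(t_R+N\tau)\leq\eps^{N/4}=(2/N)^{N/84}\qquad(N\geq N_0).$$
As $D$ is nonincreasing and bounded by $2R$, this proves \eqref{eq-upper} with
$c=1/(100\tau)$. \qed

\subsection{Proof of Lemma \ref{lem-smooth}} \hfill

We may take $s=0$. Let $m\leq\rho,\xi\leq M$ at time $0$, with $M-m=\Omega$, and
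set
$$\Lambda:=k\int_0^T\!\!\int_0^1|\rho-\xi|
=\beta\int_0^T\!\!\int_0^1|z_t| .$$
For $\alpha\in[0,T-1]$, consider the segment
$\Gamma_\alpha:=\{(\alpha+x,x):0\leq x\leq1\}$. Call $\alpha$ \emph{good} if $\xi$
is absolutely continuous on $\Gamma_\alpha$ with derivative $G$, and if
$k\int_{\Gamma_\alpha}|\rho-\xi|\,dx\leq\Lambda$. By Chebyshev's inequality, the
good values form a set of measure at least $T-2=2\Omega$. For good $\alpha$,
\eqref{eq-inv} gives
\begin{equation}\label{eq-almost}
|\xi(\alpha+x,x)-\xi(\alpha+x',x')|\leq|x-x'|+\Lambda .
\end{equation}

Fix $x_0\in[0,1]$ and $r\in\R$, and let
$\phi^\pm(x):=r\pm(\Lambda+|x-x_0|)$. Let $J^+$ be the set of good $\alpha$ with
$\xi(\alpha+x_0,x_0)\leq r$, and let $J^-$ be the set of the other good $\alpha$.
By \eqref{eq-almost}, we have $\xi\leq\phi^+$ on $\Gamma_\alpha$ if
$\alpha\in J^+$, and $\xi\geq\phi^-$ on $\Gamma_\alpha$ if $\alpha\in J^-$. Since
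$|J^+|+|J^-|\geq2\Omega$, at least one of the inequalities
$$|J^+|\geq2(M-r),\qquad |J^-|\geq2(r-m)$$
holds. Suppose that the first one does, and define
$$\Phi(t,x):=\max\Bigl(\phi^+(x),\
M-\tfrac12\bigl|J^+\cap(-\infty,t-x]\bigr|\Bigr).$$
We check \eqref{eq-barrier}.
\begin{itemize}
\item Almost everywhere on $\{\Phi=\phi^+\}$, we have $\Phi_t=0$ and
$|\Phi_x|=1$.
\item Almost everywhere on $\{\Phi>\phi^+\}$, we have
$-\Phi_t=\Phi_x=\frac12\mathbf 1_{J^+}(t-x)$, so $\Phi_t\geq|\Phi_x|-1$. If in
addition $\xi>\Phi$, then $\xi>\phi^+$. Hence $t-x\notin J^+$ and $\Phi_t=0$.
\end{itemize}
Moreover $\Phi(0,\cdot)\geq M$, and $\Phi(T,\cdot)=\phi^+$ because
$M-\frac12|J^+|\leq r$. By Proposition \ref{prop-barrier},
$\max(\rho,\xi)\leq\phi^+$ a.e. at time $T$. In the other case, the symmetric
argument gives $\min(\rho,\xi)\geq\phi^-$ a.e. at time $T$.

Now introduce the $1$-Lipschitz functions
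\begin{align*}
\overline w(x_0)&:=\operatorname*{ess\,sup}_x
\bigl(\max(\rho,\xi)(T,x)-|x-x_0|\bigr),\\
\underline w(x_0)&:=\operatorname*{ess\,inf}_x
\bigl(\min(\rho,\xi)(T,x)+|x-x_0|\bigr).
\end{align*}
We have shown that, for every $x_0$ and $r$, either
$\overline w(x_0)\leq r+\Lambda$ or $\underline w(x_0)\geq r-\Lambda$. Choosing
$r=\frac12(\overline w+\underline w)(x_0)$, we get
$\overline w-\underline w\leq2\Lambda$. At time $T$ we have
$\underline w\leq\rho,\xi\leq\overline w$ a.e. By Corollary \ref{cor-max} this
persists, so the limit satisfies $\underline w\leq w\leq\overline w$. Thus
$D(T)\leq2\Lambda$. \qed

\subsection{Proof of Lemma \ref{lem-alt}} \hfill

Write $D:=D(s)$. For $t\geq s$ we have $|y_x|\leq D$, $|y|\leq D/2$ and
$\E\leq D^2/2$. Replacing $z$ by $-z$ leaves $\Pi$ unchanged. So we may assume
that $y(s,x_0)<-\eps D$ for some $x_0$, and we write $\mu:=\mu_+$.

\smallskip
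\noindent\underline{Choice of an interval.}
The function $Z(x):=\sup_{t\geq s}y^-(t,x)$ is Lipschitz and vanishes at $0$ and
$1$. Since $Z\leq\int_s^\infty y_t^+\,dt$ a.e., \eqref{eq-diss} gives
$\int Z\,d\mu\leq D^2/2$. Let $J=(a,a')$ be the connected component of
$\{Z>\eps^4D\}$ that contains $x_0$, and let $\ell:=a'-a$. Then
\begin{equation}\label{eq-muJ}
\mu(J)\leq\tfrac12\eps^{-4}D,\qquad
y(t,a)\geq-\eps^4D,\quad y(t,a')\geq-\eps^4D\quad(t\geq s).
\end{equation}
We have $y(s,x)\leq-\eps D/2$ for $|x-x_0|\leq\eps/2$. For small $\eps$ this
interval is contained in $J$, so $\eps\leq\ell\leq1$. Set
$$\varphi(x):=\sin\frac{\pi(x-a)}\ell,\qquad
Y(t):=-\int_Jy(t,x)\,\varphi(x)\,dx .$$
For $t\geq s$, \eqref{eq-cone}, \eqref{eq-muJ} and $D\leq\eps^8$ give
$$\int_Jy^+\,dx=\frac12\int_J(1+h)y^+\,dx+\frac12\int_Jy^+\,d\mu
\leq\frac{D^2}4+\frac{D^2}{8\eps^4}\leq\eps^4D .$$
Also $\varphi\geq\eps/2$ for $|x-x_0|\leq\eps/4$. Therefore
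\begin{equation}\label{eq-Y}
Y(s)\geq\tfrac18\eps^3D-\eps^4D,\qquad Y(t)\geq-\eps^4D\quad(t\geq s).
\end{equation}

\noindent\underline{The oscillation argument.}
Let $\lambda:=\pi^2/\ell^2$. Testing \eqref{eq-y} against
$-\varphi\mathbf 1_J$, and using $\sigma\leq1$ and \eqref{eq-muJ}, we find for
a.e.\ $t\geq s$
\begin{align*}
Y''+2kY'+\lambda Y
&=\int_J(\sigma-h)\varphi\,dx-\frac\pi\ell\bigl(y(t,a)+y(t,a')\bigr)\\
&\leq\lambda H,\qquad\text{where }H:=\int_J\varphi\,d\mu+\eps^4D .
\end{align*}
Since $k<\pi$, the frequency $\varpi:=\sqrt{\lambda-k^2}$ is real and at least
$\sqrt{\pi^2-k^2}$. This is the only use of the assumption $\beta<2\pi$. The
function $\psi(t):=e^{k(t-s)}(Y(t)-H)$ satisfies $\psi''+\varpi^2\psi\leq0$.
Multiplying by $\sin\varpi(t-s)$ and integrating over $[s,s+\pi/\varpi]$, we
obtain
$$\psi(s)+\psi(s+\pi/\varpi)\leq0 .$$
With \eqref{eq-Y} and $K:=\exp\bigl(k\pi/\sqrt{\pi^2-k^2}\bigr)$, this gives
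$$\tfrac18\eps^3D\leq(1+K)(H+\eps^4D).$$
If $\eps\leq\eps_0:=1/(32(1+K))$, we conclude that
\begin{equation}\label{eq-mass}
\int_J\varphi\,d\mu\geq2\eps^4D .
\end{equation}

\noindent\underline{Conclusion.}
Let $\delta:=\eps^{10}$. Within distance $\delta$ of the ends of $J$ we have
$\varphi\leq\pi\delta/\ell\leq\eps^8$. By \eqref{eq-muJ}, these two layers
contribute at most $\eps^4D$ to the integral in \eqref{eq-mass}. So
$\mu([a+\delta,a'-\delta])\geq\eps^4D$. It follows that
$$\eps^4D\leq\mu([x,x'])\leq\eps^{-4}D\qquad
\text{for all }(x,x')\in(a,a+\delta)\times(a'-\delta,a').$$
This square has area $\eps^{20}$, and the lemma is proved. \qed

\end{document}
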